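# An Upper Bound on the Pentaquark Mass in Chiral Soliton Models with Radial Excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** I bound the mass of the $\Theta^+$ pentaquark by ordinary hyperon masses in chiral soliton models with a quantized radial mode and the standard flavor symmetry breaker. The bounds hold for arbitrary radial dynamics and to all orders in symmetry breaking. If such a model has the usual ordering of moments of inertia and reproduces the measured $\Lambda$, $\Sigma$, $\Xi$ and $\Omega$ masses, then $M_\Theta<1426$ MeV, which is below the $KN$ threshold.

## 1. Introduction

The collective quantization of a chiral soliton produces an antidecuplet whose lightest member, the $\Theta^+$, has unit strangeness [1–3]. The evidence for this state near 1540 MeV has not been confirmed, and searches continue [4]. It therefore matters how heavy a soliton model can make it.

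Weigel [5] computed the exotic spectrum in a model [6] that quantizes the soliton size along with the flavor rotations and treats symmetry breaking exactly. For two values of the Skyrme constant he found $M_\Theta=1.57$ and $1.59$ GeV. In both cases the $\Sigma$ is 30 MeV too heavy. This leaves open whether another Lagrangian could correct the $\Sigma$ and keep the $\Theta^+$ in place, or push it out of reach.

The closest earlier work concerns the rigid rotator. Praszałowicz [2] saw that second order terms in the ordinary baryon masses determine the strange moment of inertia. His fits gave $M_\Theta=1534$ MeV with a prescribed symmetry breaker and 1339 MeV with a free one. Praszałowicz and Goeke [7] argued on this basis that the antidecuplet cannot be too heavy, and that idea is my starting point. Walliser and Kopeliovich [8] diagonalized the rigid rotator with $M_\Theta=1540$ MeV as input and found the $\Sigma$–$\Lambda$ splitting too large. Karliner and Lipkin [9] derived a variational inequality between two exotic masses. I know of no earlier bound on $M_\Theta$ that is valid beyond perturbation theory and admits radial motion.

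Here I prove two such bounds. The method is to turn the exact $\Sigma$ wave function into trial states for the $\Lambda$, $\Xi$ and $\Theta^+$, and to combine the variational inequalities so that the unknown radial dynamics drops out. Section 2 sets up the collective Hamiltonian. Section 3 contains the bounds, their proofs and the numbers, and section 4 concludes.

## 2. The Collective Hamiltonian

Up to a regrouping of flavor independent terms, the Hamiltonian of ref. [5] is

$$
H=h+\Big(\frac1{2\alpha}-\frac1{2\beta}\Big)\Big(J(J+1)-\frac34\Big)+\frac{C_2-3}{2\beta}+s\,(1-D_{88}) .\tag{1}
$$

Here $h$ acts on the radial coordinate, on which the moments of inertia $\alpha,\beta$ and the symmetry breaker $s$ also depend. I assume only that $h$ is bounded below, that $\alpha,\beta>0$, and that $s\ge0$. Any number of radial coordinates is allowed, including none. The mass $M_B$ is the bottom of the spectrum in the channel of the baryon $B$. I write

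$$
\Delta_\Lambda=M_\Sigma-M_\Lambda,\qquad \Delta_B=M_B-M_\Sigma\quad (B=\Xi,\Omega,\Theta).
$$

For the flavor rotation $A$ let $u=|A_{33}|^2$ and $t=1-u$. With $b=1/2\beta$ and $\sigma=3s/2$, the spin-$\frac12$ Hamiltonian is $h+b(C_2-3)+\sigma t$.

I use the Euler angle reduction of Yabu and Ando [10,11]. A state with strangeness $S$, isospin $I$ and spin $J$ is described by functions $F_m(t)$, normalized with the measure $t\,dt$. Here $|m|\le J$, and $\tilde m=m+S/2$ obeys $|\tilde m|\le I$. The Casimir operator acts as

$$
(C_2F)_m=-\frac1t\,(t^2uF_m')'+U_mF_m-\frac{\sqrt u}{t}\,(c_mF_{m+1}+c_{m-1}F_{m-1}),\tag{2}
$$

$$
U_m=\frac34\Big(m-\frac12\Big)^2+\frac{(m+S+\frac32)^2}{4u}+\frac{I(I+1)+J(J+1)-m^2-\tilde m^2+S^2/4}{t},
$$

where $c_m^2=(J-m)(J+m+1)(I-\tilde m)(I+\tilde m+1)$.

Table 1 lists the one-component channels that I need. The auxiliary channel $X$ is defined by inserting its potential in the spin-$\frac12$ Hamiltonian. I call its lowest energy $M_X=M_\Sigma+\Delta_X$.

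**Table 1.** One-component channels. After the substitution for $F$, the norm has weight $w$ and $C_2-3$ becomes $K_B$. Here $\partial=d/dt$.

| $B$ | $U_B$ | $F$ | $w$ | $K_B$ |
|---|---|---|---|---|
| $\Lambda$ | $\frac1{4u}+\frac3{4t}$ | $\sqrt{tu}\,f$ | $t^2u$ | $-tu\partial^2-(3-5t)\partial$ |
| $\Xi$ | $\frac2t$ | $tf$ | $t^3$ | $K_\Lambda-\partial$ |
| $\Theta$ | $\frac34+\frac1u+\frac3{4t}$ | $\sqrt t\,uf$ | $t^2u^2$ | $K_\Lambda+t\partial+3$ |
| $X$ | $\frac1{4u}+\frac{15}{4t}$ | $\sqrt{tu}\,f$ | $t^2u$ | $K_\Lambda+3/t$ |
| $\Omega$ | $\frac34+\frac{15}{4t}$ | | | |

Since $U_X\ge U_\Xi$, we have $\Delta_X\ge\Delta_\Xi$. Furthermore

$$
U_X-\tfrac9{10}U_\Omega-\tfrac1{10}U_\Xi=\frac1{4u}+\frac7{40t}-\frac{27}{40}\ge\frac7{40tu}-\frac{27}{40}>0 .
$$

If $\alpha\ge\beta$, as in the model of ref. [5], the spin term in eq. (1) can only lower the $\Omega$. Hence

$$
\Delta_X\ge\tfrac9{10}\Delta_\Omega+\tfrac1{10}\Delta_\Xi\qquad(\alpha\ge\beta).\tag{3}
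$$

It suffices to work in a finite radial basis. Then $h$, $b>0$ and $\sigma\ge0$ are Hermitian matrices, which need not commute. Let $E$ be the lowest $\Sigma$ eigenvalue in that basis. It decreases to $M_\Sigma$ as the basis grows, while the exact masses remain lower bounds in the other channels. In the proofs I measure the $\Delta$'s from $E$ and let $E\to M_\Sigma$ at the end.

Write $f\cdot\tilde f$ for the real part of the radial scalar product, and put $\mathcal H=h-E+\sigma t$. All integrals run over $0\le t\le1$. The forms

$$
B[f,\tilde f]=\int w\,f\cdot(\mathcal H+bK_B)\tilde f,\qquad B[f]=B[f,f],
$$

are symmetric. The variational principle gives

$$
\Lambda[f]\ge-\Delta_\Lambda\int w|f|^2,\qquad B[f]\ge\Delta_B\int w|f|^2\quad(B=\Xi,\Theta,X).\tag{4}
$$

For a real function $c(t)$, partial integration gives the standard localization formula

$$
B[cf]=B[c^2f,f]+\int w\,tu\,c'^2\,f\cdot bf.\tag{5}
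$$

The $\Sigma$ has two components, $F_{1/2}=\sqrt{tu}\,f_1$ and $F_{-1/2}=\sqrt{2t}\,f_2$. With $d=f_1-f_2$, eq. (2) yields

$$
(\mathcal H+bK_\Lambda)f_1=-2b\,d/t,\qquad(\mathcal H+bK_\Lambda)f_2=b\,(tf_2'+ud/t).\tag{6}
$$

As a check, the pairs $(1,1)$, $(\frac23,\frac23-t)$ and $(2t-\frac45,t-\frac45)$ have $C_2=3$, $6$ and $8$, as required for the $\mathbf 8$, $\overline{\mathbf{10}}$ and $\mathbf{27}$. The eigenfunction is smooth on $SU(3)$ by ellipticity, and every representation contributes polynomials with $d(0)=0$. Thus $f_1$, $f_2$ and $d/t$ are smooth on $[0,1]$, and no boundary terms arise below.

## 3. Results

**Theorem.** *Consider any Hamiltonian (1) with $\Delta_\Lambda>0$.*

*(a) If $2\Delta_\Xi>\Delta_\Lambda$, then*

$$
\Delta_\Theta\le\frac{2+\rho}{2(1-\rho)^2}\,\Delta_\Lambda,\qquad\rho=\sqrt{\frac{\Delta_\Lambda}{2\Delta_\Xi}} .
$$

*(b) If $\alpha\ge\beta$, $\Delta_\Xi\ge\frac75\Delta_\Lambda$ and $\Delta_\Omega\ge2\Delta_\Lambda+\frac52\Delta_\Xi$, then*

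$$
\Delta_\Theta<\max\{3\Delta_\Lambda,\;11\Delta_\Lambda-5\Delta_\Xi\}.
$$

The proof has four steps. I extract an exotic trial state from the $\Sigma$, derive a general inequality, and evaluate it once for each part.

### 3.1 An Exotic State from the $\Sigma$ Wave Function

Define $z=f_2$, $y=z+d/3$ and $r=d/t-z'$. Linear combinations of eqs. (6) give

$$
(\mathcal H+bK_\Lambda)y=-\tfrac23\,b\,tr,\qquad(\mathcal H+bK_\Xi)z=b\,ur,\qquad(\mathcal H+bK_X)d=b\,tr.\tag{7}
$$

The next step uses ladder operators of the factorization method [12]. Let $\tilde K=-tu\partial^2-(5-7t)\partial+5$ and $D=2-u\partial$. As operators,

$$
K_X\,t=t\tilde K,\qquad\partial K_\Xi=\tilde K\partial,\qquad(\tilde K-D)D=DK_\Theta,\qquad D\,t=tD-u .
$$

Each relation is quickly checked on powers of $u$. The first two, applied to eqs. (7), give $(\mathcal H+b\tilde K-bD)r=\sigma z$.

On smooth functions $D$ has the inverse $D^{-1}f=u^{-2}\int_t^1(1-t')f(t')\,dt'$. I set

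$$
g=D^{-1}r,\qquad G=ug,\qquad\zeta=z-G,\qquad\eta=D^{-1}\zeta .
$$

The last two operator relations then show that

$$
(\mathcal H+bK_\Theta)\,g=\sigma\eta.\tag{8}
$$

The function $g$ is the exotic trial state. It vanishes for a pure octet, and its equation has no source proportional to $b$. The definitions also imply

$$
r=g-G',\qquad d=t(g+\zeta'),\qquad3y=(3-2t)g+t\zeta'+3\zeta.\tag{9}
$$

### 3.2 Elimination of the Radial Dynamics

Introduce the abbreviations

$$
R(f)=\int t^3u\,f\cdot br,\qquad T(f)=\int t^2u^2f\cdot\sigma\eta,\qquad P(c)=\int t^2c\;G\cdot bG,\qquad Z=\int t^3u\,\zeta\cdot\sigma\zeta .
$$

Eqs. (7) and (8) state that

$$
\Lambda[f,y]=-\tfrac23R(f),\qquad\Xi[f,z]=X[f,d]=R(f),\qquad\Theta[f,g]=T(f).\tag{10}
$$

Direct differentiation gives $K_\Lambda G=uK_\Theta g-tr$ and $K_\Xi G=uK_\Theta g-uG'-tg$. Therefore

$$
\Lambda[f,G]=T(f)-R(f),\qquad\Xi[f,G]=T(tf/u)-\int t^3f\cdot b\,(uG'+tg).\tag{11}
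$$

With $r=g-G'$, eq. (5) and partial integration, one finds for smooth $a(t)$ and $\Phi(t)>0$

$$
\begin{aligned}
R(aG)&=P(\hat a),\qquad\hat a=\tfrac12\big[(3-2t)a+tu\,a'\big],\\
\Xi[aG]&=T(ta^2g)+P(\xi),\qquad\xi=(\tfrac32-2t)a^2+tu\,aa'+t^2u\,a'^2-t^2a^2/u,\\
X[tG]&=T(t^2ug)+P\big(4t-\tfrac{15}2t^2+3t^3\big),\\
\Theta[\sqrt\Phi\,g]&=T(\Phi g)+P\big(tu\,\Phi'^2/4\Phi\big).
\end{aligned}\tag{12}
$$

Another partial integration gives $T(t\zeta'+3\zeta)=Z$. Equating the expressions (10) and (11) for $\Lambda[y,G]$ and using eq. (9), I obtain

$$
3R(y)=2R(G)+T\big((3-2t)g\big)+Z,\qquad T(d)=T(tg)+Z-3T(\zeta).\tag{13}
$$

I also need the Hardy type inequality

$$
T(\zeta)\le Z.\tag{14}
$$

To prove it, let $I_0=\int tu^3\,\eta\cdot\sigma\eta$. Substituting $\zeta=D\eta$ gives $T(\zeta)=I_0+\frac12\int t^2u^2\,\eta\cdot\sigma\eta\ge I_0$. Then

$$
0\le\int tu\,(u\eta-t\zeta)\cdot\sigma(u\eta-t\zeta)=I_0-2T(\zeta)+Z\le Z-T(\zeta).
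$$

Now choose constants $0<\lambda<1$, $\tau=1-\lambda$, and $k,j$ with $0\le2kj\le\tau$. As the trial state for the $\Lambda$ take

$$
v=3y-kG+jd=3\zeta+(3-k)G+(1+j)d .
$$

Eqs. (10) and (11), together with $\Lambda[d]\le X[d]=R(d)$, give

$$
\Lambda[v]\le-6R(y)+(4k-k^2)R(G)-(4j-j^2-2kj)R(d)+k^2T(G)-2kj\,T(d).
$$

Write $6R(y)=2\lambda\,[3R(z)+R(d)]+6\tau R(y)$, and apply eq. (13) to the last term and to $T(d)$. The terms with $Z$ and $T(\zeta)$ add up to at most $(4kj-2\tau)Z\le0$, by eq. (14). With $\nu=2\lambda+4j-j^2-2kj$, what remains is

$$
\Lambda[v]\le-6\lambda R(z)-\nu R(d)+(4k-k^2-4\tau)R(G)-T\big([2\tau(3-2t)-k^2u+2kjt]\,g\big).
$$

The other channels cancel $R(z)$, $R(d)$ and $T$. Choose a function $a(t)$ and constants $\gamma,\gamma'$ with $\gamma^2\le\nu\gamma'$, and suppose that $\nu>0$ and

$$
\Phi=2\tau(3-2t)-k^2u+2kjt-6\lambda ta^2-\gamma't^2u>0 .
$$

Then eqs. (10) and (12) yield

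$$
\Lambda[v]+6\lambda\,\Xi[z+aG]+\big\{\nu X[d]-2\gamma X[d,tG]+\gamma'X[tG]\big\}+\Theta[\sqrt\Phi\,g]\le P(W),\tag{15}
$$

$$
W=\tfrac12(4k-k^2-4\tau)(3-2t)+6\lambda(2\hat a+\xi)-\gamma t(4-3t)+\gamma'\big(4t-\tfrac{15}2t^2+3t^3\big)+\frac{tu\,\Phi'^2}{4\Phi}.
$$

If $W\le0$, the right side of eq. (15) is not positive, whatever $h$, $b$ and $\sigma$ are. On the left I use eq. (4). It applies to the braces because they are a nonnegative combination of two diagonal forms $X[\,\cdot\,]$.

Finally I add $\int(t^3u\,\omega|\zeta|^2)'=0$, with a free polynomial $\omega(t)$, and use $tu\zeta'=ud-tG$. The outcome is the inequality on which both bounds rest:

$$
W\le0\quad\Longrightarrow\quad\int t^2\mathcal M\le0,\tag{16}
$$

$$
\begin{aligned}
\mathcal M={}&6\lambda\Delta_\Xi\,t\,|z+aG|^2+\Delta_X\,u\big(\nu|d|^2-2\gamma t\,d\cdot G+\gamma't^2|G|^2\big)+\Delta_\Theta\Phi\,|G|^2\\
&-\Delta_\Lambda u\,|v|^2+\big[(3-4t)\omega+tu\,\omega'\big]|\zeta|^2+2\omega\,\zeta\cdot(ud-tG).
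\end{aligned}
$$

The density $\mathcal M$ is a quadratic form in $(\zeta,G,d)$ whose coefficients involve the model only through mass differences. Masses that make it positive are excluded.

### 3.3 The Antidecuplet Cannot Decouple

For part (a) take $\lambda=\rho$, $k=3\tau/4$, $j=a=\gamma=\gamma'=0$ and $\omega=6\lambda\Delta_\Xi$. Then $\Phi\ge2\tau$ and $|\Phi'|\le4\tau$, so $W\le-\tau/2+2\tau tu\le0$. The density becomes

$$
\begin{aligned}
\mathcal M={}&u\Big\{2\lambda(\Delta_X-\Delta_\Xi)|d|^2+18\lambda\Delta_\Xi|y-G|^2+\Delta_\Theta(6\tau-k^2)|G|^2-\Delta_\Lambda|3y-kG|^2\Big\}\\
&+t\,(2\tau\Delta_\Theta+6\lambda\Delta_\Xi)|G|^2 .
\end{aligned}
$$

Suppose that $\Delta_\Theta$ exceeds the bound. The first and last terms are then nonnegative. Apply the Cauchy–Schwarz inequality to $3y-kG=3(y-G)+(3-k)G$. It shows that the other three terms form a positive definite form in $(y-G,G)$, provided

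$$
\frac{\Delta_\Lambda}{2\lambda\Delta_\Xi}+\frac{\Delta_\Lambda}{\Delta_\Theta}\,\frac{(3-k)^2}{6\tau-k^2}<1 .
$$

The first term equals $\rho$. For the second,

$$
\frac{(3-k)^2}{6\tau-k^2}=\frac{3}{2\tau}\,\frac{(1-\tau/4)^2}{1-3\tau/32}\le\frac{3-\tau}{2\tau}=\frac{2+\rho}{2(1-\rho)} ,
$$

so the proviso holds.

Eq. (16) now forces $y=G=0$. Then $r=0$ and $tz'=-3z$, whose only smooth solution is $z=0$. The $\Sigma$ wave function would vanish, a contradiction. The bound is continuous in the masses, so it survives the limit $E\to M_\Sigma$. This proves (a).

The condition $2\Delta_\Xi>\Delta_\Lambda$ cannot be dropped. For a rigid rotator with $\beta\to0$ one has $\Delta_\Lambda\to s/5$ and $\Delta_\Xi\to s/10$, while $\Delta_\Theta\to\infty$.

### 3.4 The Bound for Realistic Splittings

For part (b) take

$$
\lambda=\tau=0.5,\quad k=0.8,\quad j=0.3,\quad\gamma=0.8,\quad\gamma'=0.4,\quad a=-0.12+0.22\,t .
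$$

Then $\nu=1.63$, and the conditions $2kj\le\tau$ and $\gamma^2\le\nu\gamma'$ hold. All decimals in this subsection are exact unless they serve as bounds. One has

$$
\Phi=2.36-0.9232t-0.2416t^2+0.2548t^3 .
$$

On $[0,1]$ it obeys $-1<\Phi'<0$ and $\Phi\ge1.45$, so the last term of $W$ is at most $tu/5$. Dropping also the negative term $-t^2a^2/u$ from $\xi$ leaves

$$
W\le-0.1752\,u^3+0.4712\,tu^2-0.4078\,t^2u-0.435\,t^3 .
$$

This is negative because $0.4712^2<4\cdot0.1752\cdot0.4078$.

Set $\Delta_\Lambda=1$ and write

$$
\mathcal M=p_1|\zeta|^2+2p_2\,\zeta\cdot G+p_3|G|^2+u\big(2p_4\,\zeta\cdot d-2p_5\,G\cdot d+p_6|d|^2\big).
$$

Table 2 gives the coefficients at two points in the space of masses.

**Table 2.** The density $\mathcal M$ at two sets of masses.

| | Point I | Point II |
|---|---|---|
| $(\Delta_\Xi,\Delta_\Theta,\Delta_X)$ | $(1.6,\,3,\,5.5)$ | $(1.4,\,4,\,5)$ |
| $\omega$ | $10-7.8t+2.5t^2$ | $6.5-2.4t$ |
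| $p_1$ | $21-57.4t+51.5t^2-15t^3$ | $10.5-22.4t+12t^2$ |
| $p_2$ | $-6.6+0.824t+8.856t^2-2.5t^3$ | $-6.6+3.796t+3.324t^2$ |
| $p_3$ | $2.24+5.78752t+3.33376t^2-1.20328t^3$ | $4.6+4.39968t+2.65984t^2-0.77752t^3$ |
| $p_4$ | $6.1-7.8t+2.5t^2$ | $2.6-2.4t$ |
| $p_5$ | $2.86+4.4t$ | $2.86+4t$ |
| $p_6$ | $7.275$ | $6.46$ |

I apply Sylvester's criterion in the variables $(\sqrt u\,d,\,G,\,\zeta)$. At both points $p_6>0$ and

$$
p_3p_6\ge16+28t>8.2+17t\ge up_5^2 .
$$

It remains to check the determinant,

$$
\det=p_6(p_1p_3-p_2^2)-u\,(p_1p_5^2+2p_2p_4p_5+p_3p_4^2).
$$

Expand it in $t^nu^{N-n}$, with $N=8$ at point I and $N=6$ at point II. Rounding every coefficient downward gives

$$
\begin{aligned}
{\det}_{\rm I}\ge{}&0.48u^8+26.47tu^7+143.06t^2u^6+222.76t^3u^5+43.63t^4u^4\\
&-79.53t^5u^3+33.46t^6u^2+63.39t^7u+4.94t^8,\\
{\det}_{\rm II}\ge{}&11.79u^6+6.94tu^5+41.44t^2u^4+165.17t^3u^3+87.16t^4u^2-21.96t^5u+5.28t^6 .
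\end{aligned}
$$

Each expression has one negative term. It is dominated by the inequality of arithmetic and geometric means:

$$
222\,t^3u^5+63\,t^7u\ge236\,t^5u^3,\qquad87\,t^4u^2+5\,t^6\ge41\,t^5u .
$$

Thus $\mathcal M$ is positive definite on all of $[0,1]$ at both points.

The density is affine in the masses and in $\omega$. With $\omega$ interpolated linearly, it is therefore positive definite along the segment

$$
1.4\le\Delta_\Xi\le1.6,\qquad\Delta_\Theta=11-5\Delta_\Xi,\qquad\Delta_X=1.5+2.5\Delta_\Xi .
$$

At fixed $\omega$ it can only grow when $\Delta_\Xi$, $\Delta_\Theta$ or $\Delta_X$ is increased.

Eq. (3) and the hypothesis on $\Delta_\Omega$ give $\Delta_X\ge1.8+2.35\Delta_\Xi$. This exceeds $1.5+2.5\Delta_\Xi$ on the segment, and it exceeds $5.5$ for $\Delta_\Xi\ge1.6$. Hence $\Delta_\Theta\ge\max\{3,\,11-5\Delta_\Xi\}$ would make $\mathcal M$ positive definite.

By compactness of $[0,1]$, positivity persists when $M_\Sigma$ is replaced by a sufficiently close $E$. Eq. (16) would then force $\zeta=G=d=0$, so that $f_1=f_2=0$. This contradiction proves (b).

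### 3.5 Comparison with the Hyperon Masses

The isospin averaged masses [13] are $M_\Lambda=1115.68$, $M_\Sigma=1193.15$, $M_\Xi=1318.29$ and $M_\Omega=1672.45$ MeV. They give

$$
\Delta_\Lambda=77.47\ {\rm MeV},\qquad\Delta_\Xi=125.14\ {\rm MeV},\qquad\Delta_\Omega=479.3\ {\rm MeV}.
$$

Part (a), which uses only three octet masses, yields $M_\Theta<1.70$ GeV. The mass conditions of part (b) are also met, since $\Delta_\Xi/\Delta_\Lambda>1.61$ and $2\Delta_\Lambda+\frac52\Delta_\Xi=467.8$ MeV. For $\alpha\ge\beta$ it follows that

$$
M_\Theta<4M_\Sigma-3M_\Lambda=1425.6\ {\rm MeV}.\tag{17}
$$

The lowest threshold, $K^+n$, is at 1433.2 MeV. Such a $\Theta^+$ could decay only weakly, and no such particle is known.

The bound is sensitive to the $\Sigma$ mass. Suppose a model overestimates $M_\Sigma$ by $x$ MeV and gets the other three masses right. For $0\le x\le6.9$, part (b) gives

$$
M_\Theta<\max\{1425.6+4x,\;1419.7+17x\}\ {\rm MeV}.
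$$

The $\Theta^+$ is then certainly bound for $x\le0.7$, and it lies below 1540 MeV throughout this range.

Ref. [5] has $\Delta_\Lambda=109$ MeV and $\Delta_\Xi=98$ MeV at Skyrme constant $e=5.0$. There only part (a) applies, and the computed $\Theta^+$ satisfies it by a wide margin. The theorem shows that the $\Sigma$ of that model cannot be corrected within eq. (1) while the other hyperons are kept at their measured masses and the $\Theta^+$ stays near its predicted one.

## 4. Conclusion

I have replaced model calculations of the $\Theta^+$ mass by bounds that hold for all Hamiltonians of the form (1), with no expansion in the strange quark mass and no adjustable parameter. The observed $\Lambda$, $\Sigma$ and $\Xi$ masses alone prevent the antidecuplet from decoupling. With the $\Omega$ mass and $\alpha\ge\beta$, they place the $\Theta^+$ below the $KN$ threshold. Such a model must therefore either miss the hyperon masses or predict a pentaquark that is stable against strong decay.

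These are statements about the collective Hamiltonian, whose validity for exotic states is itself disputed [14]. I have not bounded the $\Xi_{3/2}$ or the $\mathbf{27}$-plet, and I do not claim that the constants are optimal.

Additional symmetry breakers can weaken the conclusion. A constant term $-\epsilon Y$ [15] is covered by substituting $\Delta_\Xi-\epsilon$, $\Delta_\Omega-2\epsilon$ and $\Delta_\Theta+2\epsilon$ in the theorem, and part (a) then remains finite for $\epsilon<86$ MeV. Terms of the form $D_{8i}J_i$ and couplings to kaon fluctuations lie outside the present proof.
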